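\documentclass[11pt,a4paper]{article}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\emb}{\operatorname{emb}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{A short proof of the edge-spectral Mubayi theorem\\ for color-critical graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\vspace{-10mm}
\begin{abstract}
Let $F$ be a color-critical graph of order $f$ with $\chi(F)=r+1\ge4$. Chen and Li recently proved an edge-spectral form of Mubayi's supersaturation theorem: if an $m$-edge graph $G$ satisfies $\lambda^2(G)\ge(1-\frac1r)2m+q$, where $m$ is large and $q>0$ is small compared with $\sqrt m$, then $G$ has at least $(B_F-o(1))\,q\,m^{(f-2)/2}$ copies of $F$, for an explicit and optimal constant $B_F$. This settled a conjecture of Fang, Lin and Zhai.

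In this paper, we give a short and self-contained proof, with a polynomial error term that is uniform in $q$. We weight the vertices by their squared Perron coordinates, and we bound the largest weight by one elementary inequality, which is tight for regular graphs. The argument needs neither a regularization of $G$ nor the removal lemma, and it does not rely on the edge-spectral supersaturation and stability theorems.
\end{abstract}

\section{Introduction}

By Mantel's theorem, an $n$-vertex graph with more than $\lfloor n^2/4\rfloor$ edges has a triangle. Supersaturation results measure how the number of triangles grows with the excess. Following work of Rademacher and Erd\H{o}s, Lov\'asz and Simonovits~\cite{LS} showed that an excess of $q<n/2$ edges produces at least $q\lfloor n/2\rfloor$ triangles.

Mubayi~\cite{Mub} extended this linear growth to all \emph{color-critical} graphs $F$, that is, graphs with $\chi(F-e)<\chi(F)$ for some edge $e$. We write $N_F(G)$ for the number of subgraphs of $G$ isomorphic to $F$, and $T_{n,r}$ for the $r$-partite Tur\'an graph of order $n$. When $\chi(F)=r+1$, let $c(n,F)$ be the least value of $N_F(T_{n,r}+e)$ over the non-edges $e$ of $T_{n,r}$. If $F$ has order $f$, then $c(n,F)=\alpha_Fn^{f-2}+O_F(n^{f-3})$ with $\alpha_F>0$; see \eqref{eq:alpha} below.

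\begin{theorem}[Mubayi \cite{Mub}]\label{thm:Mub}
For each color-critical graph $F$ with $\chi(F)=r+1\ge3$, there is $\delta>0$ such that $N_F(G)\ge q\,c(n,F)$ whenever $n$ is large, $1\le q\le\delta n$, and $G$ has $n$ vertices and at least $e(T_{n,r})+q$ edges.
\end{theorem}

\subsection{Spectral supersaturation}

Let $\lambda(G)$ be the largest adjacency eigenvalue of $G$. Throughout the paper, we put
\[
  \rho:=1-\frac1r .
\]
Nikiforov~\cite{Nik} proved that $\lambda^2(G)\le2\rho m$ for all $K_{r+1}$-free graphs with $m$ edges. For large $m$, Li, Liu and Zhang~\cite{LLZ2} replaced $K_{r+1}$ by any color-critical graph $F$ with $\chi(F)=r+1\ge4$, using their edge-spectral stability theorem~\cite{LLZ1}. Fang, Lin and Zhai~\cite{FLZ} found the asymptotic minimum of $N_F(G)$ above this threshold, which has order $m^{(f-2)/2}$. They conjectured that the order rises to $m^{(f-1)/2}$ when $\lambda(G)\ge\sqrt{2\rho m}+C$ for a fixed $C>0$. Chen and Li~\cite{CL} confirmed the conjecture and identified the sharp constants
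\[
  B_F:=\frac{\alpha_F}{4}\Big(\frac{2r}{r-1}\Big)^{f/2}
  \qquad\text{and}\qquad
  \kappa_F:=\alpha_F\Big(\frac{2r}{r-1}\Big)^{(f-1)/2}.
\]

\begin{theorem}[Chen--Li {\cite[Theorems 1.3 and 1.4]{CL}}]\label{thm:CL}
Let $F$ be color-critical, with order $f$ and $\chi(F)=r+1\ge4$. For every $0<\eta<1$, there are $\delta>0$ and $m_0$ such that each graph $G$ with $m\ge m_0$ edges has the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $0<q\le\delta\sqrt m$ and $\lambda^2(G)\ge2\rho m+q$, then $N_F(G)\ge(1-\eta)B_F\,q\,m^{(f-2)/2}$.
\item If $0<C\le\delta$ and $\lambda(G)\ge\sqrt{2\rho m}+C$, then $N_F(G)\ge(1-\eta)\kappa_F\,C\,m^{(f-1)/2}$.
\end{enumerate}
Neither $B_F$ nor $\kappa_F$ can be replaced by a larger constant.
\end{theorem}

In \cite{CL}, the error in (i) is written as $o(1)$, and the proof chooses $\delta$ after $\eta$, as above. This order of quantifiers is necessary; see Remark~\ref{rem:star}.

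\subsection{Main results}

Our aim is a short proof of Theorem~\ref{thm:CL} from first principles. We obtain it in a quantitative form. The threshold for $m$ does not depend on the gap, whereas the argument in \cite{CL} fixes $C$ first.

\begin{theorem}\label{thm:main}
Let $F$ be color-critical, with order $f$ and $\chi(F)=r+1\ge4$, and put $L:=(r+1)f^{r+2}$. There is a constant $K=K(F)\ge1$ such that the following holds for all $0<\eps\le1/K$. If $G$ has $m\ge\eps^{-2L}$ edges and
\[
  \lambda^2(G)\ge2\rho m+q,\qquad\text{where}\quad 0<q\le\eps^L\sqrt m,
\]
then $N_F(G)\ge(1-K\eps)B_F\,q\,m^{(f-2)/2}$.
\end{theorem}

To deduce Theorem~\ref{thm:CL}, take $\eps=\eta/K$, $\delta=\eps^L/3$ and $m_0=\eps^{-2L}$. Part (i) is immediate. For (ii), apply Theorem~\ref{thm:main} with $q=2C\sqrt{2\rho m}\le\eps^L\sqrt m$, and note that $2\sqrt{2\rho}\,B_F=\kappa_F$. The optimality of both constants is checked in Section~\ref{sec:sharp}.

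\paragraph{Proof overview of Theorem~\ref{thm:main}.}
Give each vertex $v$ the weight $x_v^2$, where $\bm x$ is a unit Perron vector, and give each pair of vertices the product of their weights. By the Cauchy--Schwarz inequality, the edges weigh at least $\frac\rho2+\frac q{4m}$ in total. Hence, in every $r$-partition, the edges inside the parts outweigh the non-edges between the parts by at least $\frac q{4m}$. Suppose that $G$ has few copies of $F$, and take a maximum weighted $r$-cut. Then we may discard the inner edges at badly connected vertices and still keep weight $\frac q{4m}$. Each remaining inner edge extends to the expected weight of copies of $F$. To pass from weights to numbers, we only need an asymptotically sharp \emph{upper} bound on the largest weight.

\paragraph{New ingredients.}
That upper bound comes from Lemma~\ref{lem:perron}, which is the main new point. We use it twice. At the start it gives $\max_vx_v^2=O(m^{-1/2})$, an estimate first proved in \cite{LLZ1}, and once the partition is known it gives the sharp constant. The proof in \cite{CL} first removes light edges and deficient vertices, then invokes the edge-spectral supersaturation and stability theorems, and then shows that several exceptional sets are empty and that the Perron vector is nearly constant. Here $G$ is never modified and no coordinate is bounded from below. The only stability statement we need is the elementary Lemma~\ref{lem:partition}.

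The other ideas are borrowed. The weights $x_v^2$ and the Cauchy--Schwarz step are Nikiforov's~\cite{Nik}, and Wang and Shu~\cite{WS} also use them to control missing pairs. The closest work in method is that of Li~\cite{Li}, who uses these weights to reduce spectral bounds for $F$-free graphs to a weighted Tur\'an theorem, which he proves by the removal lemma and Erd\H{o}s--Simonovits stability. Lemma~\ref{lem:blowup} is the convexity argument of Erd\H{o}s~\cite{Erd}. Lemma~\ref{lem:partition} adapts F\"uredi's analysis~\cite{Fur} of Erd\H{o}s' degree majorization; see \cite{BBC} for a related unweighted counting result. Taking a maximum cut and comparing inner edges with missing pairs is the classical approach to Theorem~\ref{thm:Mub}; see \cite{Mub,PY}. The final count, one inner edge at a time, and the two constructions in Section~\ref{sec:sharp} follow \cite{CL}.

\paragraph{Organization.}
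Section~\ref{sec:prelim} contains a formula for $\alpha_F$ and three lemmas, all with proofs. Section~\ref{sec:proof} proves Theorem~\ref{thm:main} and the sharpness of the constants. Section~\ref{sec:conclusion} records a consequence and a question.

\section{Preliminaries}\label{sec:prelim}

An \emph{embedding} is an injective homomorphism, so the number of embeddings of $F$ in $G$ is $\emb(F,G)=|\Aut(F)|\,N_F(G)$. A \emph{pattern} of $F$ is a triple $(a,b,\sigma)$, where $(a,b)$ is an ordered pair of adjacent vertices and $\sigma\colon V(F)\to[r]$ is a proper coloring of $F-ab$ with $\sigma(a)=\sigma(b)=1$. Let $P_F$ be the number of patterns. It is positive because $F$ is color-critical and $\chi(F)=r+1$.

Add an edge $uv$ inside a part of $T_{n,r}$, and label this part by $1$. Every embedding of $F$ uses $uv$, so it determines a pattern: $a$ and $b$ are the preimages of $u$ and $v$, and $\sigma$ records the parts. Each pattern arises from $(n/r)^{f-2}+O_F(n^{f-3})$ embeddings. Therefore
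\begin{equation}\label{eq:alpha}
  c(n,F)=\alpha_Fn^{f-2}+O_F(n^{f-3}),\qquad\text{where}\quad
  \alpha_F=\frac{P_F}{r^{f-2}\,|\Aut(F)|}.
\end{equation}

\subsection{The largest Perron coordinate}

\begin{lemma}\label{lem:perron}
Let $G$ be a graph with $m\ge1$ edges, let $\bm x$ be a non-negative unit eigenvector for $\lambda=\lambda(G)$, and let $x_z$ be its largest coordinate. Then
\[
  \Big(\lambda-\frac m\lambda\Big)x_z^2\le\sum_{v\in N(z)}x_v^2-\frac12 .
\]
\end{lemma}

\begin{proof}
The eigenvalue equations give $\sum_vd(v)x_v=\lambda\sum_vx_v$ and $\sum_{uv\in E(G)}x_ux_v=\lambda/2$. Hence
\[
  0\le\frac1\lambda\sum_{uv\in E(G)}(x_z-x_u)(x_z-x_v)
  =\frac m\lambda\,x_z^2-x_z\sum_vx_v+\frac12 .
\]
On the other hand, $\sum_{v\in N(z)}x_v=\lambda x_z$ and $x_zx_v\ge x_v^2$ for all $v$, so
\[
  x_z\sum_vx_v\ge\lambda x_z^2+\sum_{v\notin N(z)}x_v^2
  =\lambda x_z^2+1-\sum_{v\in N(z)}x_v^2 .
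\]
Substituting this into the first display proves the lemma.
\end{proof}

\subsection{Weighted graphs with few cliques}

Let $w$ be a probability distribution on $V(G)$. A \emph{random vertex} is always drawn from $w$, independently of all other choices. For a set $U$ of vertices and a set $P$ of unordered pairs, we write
\[
  w(U):=\sum_{v\in U}w_v\qquad\text{and}\qquad w(P):=\sum_{uv\in P}w_uw_v .
\]
For a graph $H$, let $t(H)$ be the probability that sending each vertex of $H$ to a random vertex gives a homomorphism from $H$ to $G$.

\begin{lemma}\label{lem:blowup}
If $F$ has order $f$ and $\chi(F)=r+1$, then $t(F)\ge t(K_{r+1})^{f^{r+1}}$.
\end{lemma}

\begin{proof}
Let $H'$ arise from a graph $H$ by replacing a vertex $y$ with $f$ pairwise non-adjacent twins. Let $p$ be the conditional probability that the random map of $H$ is a homomorphism, given the images of all vertices other than $y$. By Jensen's inequality, $t(H')=\mathbb E[p^f]\ge(\mathbb E\,p)^f=t(H)^f$. Applying this operation to each vertex of $K_{r+1}$ in turn yields a graph that contains $F$.
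\end{proof}

Given a partition of a vertex set, with empty parts allowed, let $I$ be the set of \emph{class-edges}, namely the edges inside the parts. Let $M$ be the set of \emph{missing pairs}, namely the non-adjacent pairs with ends in different parts.

\begin{lemma}\label{lem:partition}
If $0<\gamma\le1$ and $t(K_{r+1})\le\gamma^{r+1}$, then some partition of $V(G)$ into $r$ parts satisfies $2w(I)\le w(M)+r\gamma$.
\end{lemma}

\begin{proof}
Let $t_k(U)$ be the probability that $k$ random vertices lie in $U$ and are pairwise adjacent. We show by induction on $k$ that every set $U$ with $t_{k+1}(U)\le\gamma^{k+1}$ has a partition into $k$ parts with $2w(I)\le w(M)+k\gamma$. For $k=1$, we have $2w(I)=t_2(U)\le\gamma$.

Let $k\ge2$, and call $v\in U$ \emph{typical} if $t_k(N(v)\cap U)\le\gamma^k$. Since $t_{k+1}(U)=\sum_{v\in U}w_v\,t_k(N(v)\cap U)$, the other vertices of $U$ have total weight at most $\gamma$. Let $U'$ be a heaviest set of the form $N(v)\cap U$ with $v$ typical, or $U'=\varnothing$ if no vertex is typical. Put $V_k:=U\setminus U'$. Then
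\[
  2w\big(E(V_k)\big)+w\big(E(V_k,U')\big)
  =\sum_{v\in V_k}w_v\,w(N(v)\cap U)\le w(V_k)\,w(U')+\gamma .
\]
Thus $2w(E(V_k))$ is at most $\gamma$ plus the weight of the missing pairs between $V_k$ and $U'$. As $t_k(U')\le\gamma^k$, the induction hypothesis splits $U'$ into the remaining $k-1$ parts.
\end{proof}

\section{Proof of the sharp bound}\label{sec:proof}

We now prove Theorem~\ref{thm:main}. All implicit constants depend only on $F$. By taking $K$ large, we may assume that $\eps$ is small in terms of $F$. Put
\[
  \lambda:=\lambda(G)\qquad\text{and}\qquad n:=\sqrt{2m/\rho}.
\]
Here $n$ is a real number, which need not be close to the order of $G$. The hypotheses give $\lambda\ge\rho n$, $n\ge\eps^{-L}$ and $q\le\eps^Ln$. Since $B_F\,m^{(f-2)/2}=\alpha_Fn^{f-2}/(2\rho)$, our goal is
\begin{equation}\label{eq:goal}
  N_F(G)\ge(1-O(\eps))\,\frac q{2\rho}\cdot\alpha_Fn^{f-2}.
\end{equation}
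There is nothing to prove if $N_F(G)>\frac q{2\rho}\alpha_Fn^{f-2}$, so we may assume that
\begin{equation}\label{eq:few}
  \emb(F,G)=O(\eps^Ln^{f-1}).
\end{equation}

Take $\bm x$ and $z$ as in Lemma~\ref{lem:perron}, and set $w_v:=x_v^2$ and $W:=w_z=\max_vw_v$. We have $\lambda-m/\lambda\ge(\rho-\frac12)n$, and $\rho-\frac12\ge\frac16$ because $r\ge3$. So Lemma~\ref{lem:perron} gives
\begin{equation}\label{eq:W}
  nW\le\frac{w(N(z))-1/2}{\rho-1/2}\le3 .
\end{equation}
In particular, $W=O(\eps^L)$. We will repeatedly use that $k$ random vertices take any prescribed values with probability at most $W^k$, and that two random vertices coincide with probability at most $W$.

\subsection{The partition and the largest weight}

By the Cauchy--Schwarz inequality,
\[
  2\rho m+q\le\lambda^2=\Big(2\sum_{uv\in E(G)}x_ux_v\Big)^2\le4m\,w(E(G)).
\]
For any partition $V(G)=V_1\cup\dots\cup V_r$, the pairs with ends in different parts have total weight
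\[
  w(E(G))-w(I)+w(M)=\frac12\Big(1-\sum_iw(V_i)^2\Big)
  =\frac\rho2-\frac12\sum_i\Big(w(V_i)-\frac1r\Big)^2 .
\]
Hence every partition into $r$ parts satisfies
\begin{equation}\label{eq:surplus}
  w(I)\ge\frac q{4m}+w(M)+\frac12\sum_i\Big(w(V_i)-\frac1r\Big)^2 .
\end{equation}

Fix a partition that minimizes $w(I)$. We may assume that
\begin{equation}\label{eq:maxcut}
  w(N(v)\cap V_i)\le w(N(v)\cap V_j)\qquad\text{for all }i,j\in[r]\text{ and }v\in V_i .
\end{equation}
Indeed, this follows from minimality when $w_v>0$, and a vertex of weight zero can be moved to a suitable part without changing the weight of any set.

\begin{claim}\label{clm:partition}
We have $w(M)=O(\eps^f)$, and $|w(V_i)-\frac1r|\le\eps$ for every $i\in[r]$.
\end{claim}

\begin{proof}
A homomorphism either is an embedding or identifies two vertices. By \eqref{eq:few} and \eqref{eq:W},
\[
  t(F)\le\emb(F,G)\,W^f+\binom f2W=O(\eps^L).
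\]
Lemma~\ref{lem:blowup} and the choice of $L$ give $t(K_{r+1})=O(\eps^{(r+1)f})$. By Lemma~\ref{lem:partition}, some partition has $2w(I)\le w(M)+O(\eps^f)$. That partition also has $w(M)\le w(I)$ by \eqref{eq:surplus}, so it has $w(I)=O(\eps^f)$. The same bound then holds for the minimizing partition. Both assertions now follow from \eqref{eq:surplus}, since $f\ge4$.
\end{proof}

\begin{claim}\label{clm:degree}
We have $w(N(v)\cap V_i)\le\eps$ for all $i\in[r]$ and $v\in V_i$. Consequently, $W\le(1+12\eps)/n$.
\end{claim}

\begin{proof}
Put $s:=w(N(v)\cap V_i)$ and fix a pattern $(a,b,\sigma)$. Send $a$ to $v$, and send the other $f-1$ vertices of $F$ to random vertices. By \eqref{eq:maxcut}, with probability at least $s^{f-1}$ every $y\ne a$ lands in $N(v)\cap V_{\sigma(y)}$. Such a map is an embedding unless two of the random vertices coincide or form a missing pair, which has probability $O(W+w(M))=O(\eps^f)$. Therefore
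\[
  s^{f-1}-O(\eps^f)\le\emb(F,G)\,W^{f-1}=O(\eps^L).
\]
So $s^{f-1}=O(\eps^f)$, and $s\le\eps$ because $\eps$ is small. Taking $v=z$ and using Claim~\ref{clm:partition}, we get $w(N(z))\le1-(\frac1r-\eps)+\eps=\rho+2\eps$. Now \eqref{eq:W} gives $nW\le1+12\eps$.
\end{proof}

\subsection{Good class-edges and their local counts}

Let $S$ be the set of vertices $v$ with $w(\{u:uv\in M\})>2\eps$. We call a class-edge \emph{good} if it has no end in $S$.

\begin{claim}\label{clm:good}
There are at least $(1-O(\eps))\frac q{2\rho}$ good class-edges.
\end{claim}

\begin{proof}
By Claim~\ref{clm:degree}, the class-edges that meet $S$ have total weight at most $\eps\,w(S)$. This is at most $w(M)$, because
\[
  2w(M)=\sum_vw_v\,w(\{u:uv\in M\})\ge2\eps\,w(S).
\]
By \eqref{eq:surplus}, the good class-edges therefore weigh at least $w(I)-w(M)\ge\frac q{4m}=\frac q{2\rho n^2}$ in total. Each of them weighs at most $W^2\le(1+12\eps)^2/n^2$.
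\end{proof}

\begin{claim}\label{clm:local}
Each good class-edge is the only class-edge of at least $(1-O(\eps))\alpha_Fn^{f-2}$ copies of $F$.
\end{claim}

\begin{proof}
Let $uv$ be good, say with $u,v\in V_1$, and let $(a,b,\sigma)$ be a pattern. Send $a$ to $u$, send $b$ to $v$, and send the other $f-2$ vertices of $F$ to random vertices. With probability at least $(\frac1r-\eps)^{f-2}$, every vertex $y$ lands in $V_{\sigma(y)}$. Since $u,v\notin S$, the probability that two of the $f$ images coincide or form a missing pair is $O(W+w(M)+\eps)=O(\eps)$. So with probability at least $r^{2-f}-O(\eps)$, we obtain an embedding that respects $\sigma$, and such an embedding uses no class-edge other than $uv$.

Each outcome has probability at most $W^{f-2}$. By Claim~\ref{clm:degree}, there are thus at least $(1-O(\eps))(n/r)^{f-2}$ such embeddings. Distinct patterns give distinct embeddings. We sum over the $P_F$ patterns, divide by $|\Aut(F)|$, and apply \eqref{eq:alpha}.
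\end{proof}

No copy of $F$ is counted for two different edges in Claim~\ref{clm:local}. Multiplying the bounds in Claims~\ref{clm:good} and~\ref{clm:local} gives \eqref{eq:goal}, and Theorem~\ref{thm:main} is proved. \qed

\subsection{Sharpness of the constants}\label{sec:sharp}

Now let $n$ be a large multiple of $r$, and let $k$ be an integer with $1\le k\le n/(2r)$. Form $Y$ from $T_{n,r}$ by placing $k$ disjoint edges in one part, so that $m:=e(Y)=\rho n^2/2+k$. The average degree gives $\lambda(Y)\ge\rho n+2k/n$, while $2\rho m=\rho^2n^2+2\rho k\le(\rho n+k/n)^2$. Hence
\[
  \lambda^2(Y)\ge2\rho m+2\rho k
  \qquad\text{and}\qquad
  \lambda(Y)\ge\sqrt{2\rho m}+k/n .
\]
Every copy of $F$ uses an added edge, and $O(k^2n^{f-4})$ copies use two or more. Thus
\[
  N_F(Y)\le k\,c(n,F)+O(k^2n^{f-4})=(1+O(1/n))\,k\,\alpha_Fn^{f-2}.
\]
With $q=2\rho k$, the right-hand side is $(1+o(1))B_F\,q\,m^{(f-2)/2}$ as $n\to\infty$. With $k=\lceil Cn\rceil$ for a fixed $0<C<1/(2r)$, it is $(1+o(1))\kappa_F\,C\,m^{(f-1)/2}$. So both constants are optimal, which completes the proof of Theorem~\ref{thm:CL}.

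\begin{remark}\label{rem:star}
In Theorem~\ref{thm:CL}(i), a single $\delta$ cannot in general serve all $\eta$. Let $F=K_{r+1}$, fix $0<\tau<1/r$, and place a star with $k=\lfloor\tau n\rfloor$ edges in one part of $T_{n,r}$. The resulting graph has exactly $k\alpha_Fn^{f-2}$ copies of $F$. The Rayleigh quotient of the vector equal to $1+\tau/\rho$ at the center of the star and to $1$ elsewhere gives $\lambda\ge\rho n+2\tau+\tau^2/\rho-o(1)$. For large $n$, it follows that $\lambda^2\ge2\rho m+q$ with $q=2\rho k(1+\tau)=O(\tau\sqrt m)$. This $q$ is at most $\delta\sqrt m$ when $\tau$ is small in terms of $\delta$, yet the number of copies is only $\big(\frac1{1+\tau}+o(1)\big)B_F\,q\,m^{(f-2)/2}$.
\end{remark}

\section{Concluding remarks}\label{sec:conclusion}

\paragraph{The count at the threshold.}
However small $q>0$ is, Claim~\ref{clm:good} produces at least one good class-edge. Moreover, the assumption \eqref{eq:few} also holds when $N_F(G)\le\alpha_Fn^{f-2}$. Hence Claim~\ref{clm:local} shows that $\lambda^2(G)>2\rho m$ implies
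\[
  N_F(G)\ge(1-o(1))\,\alpha_F\,(2m/\rho)^{(f-2)/2}\qquad\text{as }m\to\infty.
\]
This recovers the count of Fang, Lin and Zhai~\cite{FLZ} strictly above the threshold, and with it the inequality of Li, Liu and Zhang~\cite{LLZ2} for $F$-free graphs.

\paragraph{The error term.}
The relative error in Theorem~\ref{thm:main} is $O\big(((1+q)/\sqrt m)^{1/L}\big)$, and we have not tried to optimize $L$. By Remark~\ref{rem:star}, the exponent $1/L$ cannot in general be replaced by a number larger than $1$.

\begin{problem}
Does the bound of Theorem~\ref{thm:main} hold with relative error $O\big((1+q)/\sqrt m\big)$?
\end{problem}

\end{document}
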